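# Full Diversity of Iterated Space-Time Codes from a Single Row Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the criterion of Markin and Oggier: an iterated space-time code built from a cyclic division algebra is fully diverse exactly when its parameter $\theta$ is not of the form $z\tau(z)$. The proof asks when one block row of a codeword is a multiple of the other. It settles both directions at once, without determinants or cases, and identifies every singular codeword. Two commutation relations then give the field of values of the determinant and the algebra structure.

**Keywords:** Cyclic Algebras, Division Algebras, Full Diversity, Iterated Codes, Space-Time Coding.

## I. Introduction

A space-time code for a multiple antenna channel is a set of complex matrices, and its reliability depends first on the ranks of their differences [1]. Cyclic division algebras supply codes in which all these ranks are maximal [2]. Markin and Oggier [3] showed how to double the size of such a code while keeping properties that speed up decoding. Their main result says when the doubled code still has maximal rank, and in which field its determinants lie. They prove it with Schur complements.

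Srinath and Rajan [4] later gave a related construction with more blocks. Pumplün [5] interpreted iterated codewords as multiplication matrices of nonassociative algebras, so that the rank question becomes one about zero divisors. For these two papers we rely on the account of Pumplün and Steele [6]. Another route [6], [7] identifies such algebras with those that Petit [8] attached to skew polynomials, and then applies his irreducibility criteria. For associative tensor products, conditions of the same shape go back to Albert and Jacobson (see [9, Theorem 1.9.8]).

### A. Code Model and Full Diversity

A code is *fully diverse* if the difference of any two distinct codewords is invertible. The codes below are additive groups, so this means that every nonzero codeword is invertible.

Let $\mathcal D=(K/F,\sigma,\gamma)$ be a cyclic division algebra of degree $n$ over a number field $F$, viewed as a ring of $n\times n$ matrices over $K$. Let $\tau$ be an automorphism of $K$ with

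$$\tau\sigma=\sigma\tau,\qquad \tau(\gamma)=\gamma, \tag{1}$$

acting on matrices entry by entry. For $\theta\in\mathcal D$, the *iterated code* $\mathcal A$ consists of the $2n\times 2n$ matrices

$$\alpha_\theta(x,y)=\begin{bmatrix}x&\theta\tau(y)\\ y&\tau(x)\end{bmatrix},\qquad x,y\in\mathcal D. \tag{2}$$

We write $F^\tau$ for the field of elements of $F$ fixed by $\tau$.

### B. Contribution and Organization

We prove the following statements, which make up Lemma 7, Lemma 6 and Corollary 1 of [3] (numbered as in the arXiv version).

1. For every $\theta\in\mathcal D$, the code $\mathcal A$ is fully diverse if and only if $\theta\ne z\tau(z)$ for all $z\in\mathcal D$.
2. Every codeword has its determinant in $F$.
3. If $\tau^2=1$ and $\theta\in F^\tau$, every codeword has its determinant in $F^\tau$.
4. If $\tau^2=1$ and $\theta\in F^\tau$, then $\mathcal A$ is a $\mathbb Q$-algebra. It is a division algebra if and only if the condition in 1) holds.

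In [3, Lemma 7], statement 3) is printed with the hypothesis $\theta\in F$. The proof there also uses $\tau(\theta)=\theta$, and Remark 4 below shows that the statement is false without it.

Section II contains the proofs, which use only linear algebra, and compares them with the earlier ones. Section III gives two examples.

## II. The Iterated Construction

Let $K/F$ be cyclic of degree $n$ with Galois group $\langle\sigma\rangle$, and let $\gamma\in F^\times$. As usual, $\mathcal D$ is the subring of $M_n(K)$ generated by the matrices

$$\lambda(l)=\operatorname{diag}\big(l,\sigma(l),\dots,\sigma^{n-1}(l)\big)\quad(l\in K),\qquad e=\begin{bmatrix}0&\gamma\\ I_{n-1}&0\end{bmatrix}.$$

Elements of $F$ are identified with scalar matrices, and $M_2(\mathcal D)$ with a subring of $M_{2n}(K)$.

By (1), $\tau$ fixes $e$ and sends $\lambda(l)$ to $\lambda(\tau(l))$. Hence it is an automorphism of $\mathcal D$, and $\mathcal A\subseteq M_2(\mathcal D)$. The defining relation of the cyclic algebra reads

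$$xe=e\,\sigma(x)\qquad(x\in\mathcal D), \tag{3}$$

since this holds for the generators and passes to sums and products.

### A. The General Criterion

We first describe $\mathcal A$ by a commutation relation. Put

$$J=\begin{bmatrix}0&\theta\\1&0\end{bmatrix}.$$

**Lemma 1.** *If $\tau^2=1$ and $\theta\in F^\tau$, then*

$$\mathcal A=\{M\in M_2(\mathcal D): MJ=J\tau(M)\}. \tag{4}$$

*In particular, $\mathcal A$ is a $\mathbb Q$-algebra.*

*Proof.* For $M=\begin{bmatrix}x&u\\y&v\end{bmatrix}$ we have

$$MJ=\begin{bmatrix}u&x\theta\\ v&y\theta\end{bmatrix},\qquad J\tau(M)=\begin{bmatrix}\theta\tau(y)&\theta\tau(v)\\ \tau(x)&\tau(u)\end{bmatrix}.$$

The first columns agree exactly when $M=\alpha_\theta(x,y)$. The second columns then agree too, because $\tau^2=1$ and $\theta$ is central and fixed by $\tau$. The relation in (4) holds for rational scalars and passes to sums and products. ∎

The next lemma is the main result. It does not depend on Lemma 1, and $\theta$ and $\tau$ are again arbitrary, subject to (1).

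**Lemma 2.** *A nonzero codeword $\alpha_\theta(x,y)$ is singular if and only if $x=zy$ for some $z\in\mathcal D$ with $z\tau(z)=\theta$. Otherwise it has an inverse in $M_2(\mathcal D)$. Consequently, $\mathcal A$ is fully diverse if and only if $\theta\ne z\tau(z)$ for all $z\in\mathcal D$.*

*Proof.* Write $M=\alpha_\theta(x,y)$. If the two rows of $M$ are left dependent over $\mathcal D$, then $M$ is singular. If they are independent, the $F$-linear map $w\mapsto wM$ of $\mathcal D^2$ is injective, hence onto, so $NM=I$ for some $N\in M_2(\mathcal D)$.

The bottom row $(y,\tau(x))$ is nonzero. Since $\mathcal D$ is division, the rows are therefore dependent exactly when the top row is $z$ times the bottom row for some $z\in\mathcal D$, that is,

$$x=zy,\qquad \theta\,\tau(y)=z\,\tau(x)=z\tau(z)\,\tau(y).$$

As $M\neq0$, the first equation forces $y\ne0$, so the second says that $\theta=z\tau(z)$. Finally, every such $z$ does occur, with $(x,y)=(z,1)$. ∎

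For the determinants we use a standard observation. If $MP=P\rho(M)$, where $P$ is invertible and $\rho$ is an automorphism of $K$, then $\det M=\rho(\det M)$.

**Lemma 3.** *Every $M\in\mathcal A$ has $\det M\in F$. If $\tau^2=1$ and $\theta\in F^\tau$, then $\det M\in F^\tau$.*

*Proof.* By (3), $ME=E\sigma(M)$ with $E=\operatorname{diag}(e,e)$. So $\sigma$ fixes $\det M$, which means that $\det M\in F$.

Under the further hypotheses, $MJ=J\tau(M)$ by (4). So $\tau$ fixes $\det M$ when $J$ is invertible, that is, when $\theta\ne0$. When $\theta=0$, we have $\det M=\det(x)\,\tau(\det x)$, which $\tau$ also fixes. ∎

**Corollary 1.** *If $\tau^2=1$ and $\theta\in F^\tau$, the algebra $\mathcal A$ is division if and only if $\theta\ne z\tau(z)$ for all $z\in\mathcal D$.*

*Proof.* The relation in (4) passes to inverses. So, by Lemma 2, a codeword is invertible in $\mathcal A$ exactly when it is nonsingular, and the criterion of that lemma applies. ∎

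This proves statements 1)–4).

### B. Further Properties and Earlier Proofs

**Remark 4.** Let $\tau^2=1$ and $\theta\in F$. All determinants lie in $F^\tau$ *only if* $\tau(\theta)=\theta$. Indeed, for $r\in\mathbb Q$ the blocks of $\alpha_\theta(r,1)$ are scalar, so

$$\det\alpha_\theta(r,1)=(r^2-\theta)^n.$$

If $\tau$ fixes all these numbers, the polynomials $(T-\theta)^n$ and $(T-\tau(\theta))^n$ agree at infinitely many points, and so $\theta=\tau(\theta)$. Thus Lemma 3 covers every central $\theta$ for which its conclusion is true.

**Remark 5.** In a singular nonzero codeword, the top block row is a multiple of the bottom one, which contains the invertible block $y$. Its rank is therefore exactly $n$. The minimum rank of $\mathcal A$ is always $n$ or $2n$.

The proof in [3] is already elementary, but it needs several separate computations. It sets aside the cases $x=0$ and $y=0$, takes a Schur complement with respect to $x$, and rewrites it using the inverses of $x$ and $y$. It evaluates another determinant for the converse, and takes a second Schur complement for the invariance under $\tau$. It also quotes the fact that determinants of elements of $\mathcal D$ lie in $F$, and multiplies out two general codewords to obtain the algebra structure. Here one row relation gives both directions of the criterion. The relation (4) gives closure under products, closure under inverses and invariance of the determinant.

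The choice of rows over columns matters. The zero divisor formulation of [5], [6] concerns the column system

$$xu+\theta\tau(y)v=0,\qquad yu+\tau(x)v=0,$$

from which $u$ and $v$ must be eliminated. The row relation already has the form $x=zy$, ready to be substituted. It is the matrix counterpart of a linear factor of $t^2-\theta$ in Petit's theory [8], but it needs neither skew polynomial division nor an auxiliary algebra.

The ingredients themselves are classical: row dependence over a division ring, comparison of a matrix with its Galois conjugate, and the description of an algebra by a relation such as (4), familiar from Galois descent. Our contribution is the proof obtained by combining them. The criterion is due to Markin and Oggier.

## III. Examples

**Example 1.** Take $K=\mathbb Q(i)$, $F=\mathbb Q$ and $\gamma=\theta=-1$, with $\tau=\sigma$ complex conjugation. As noted in [3], this gives the quasi-orthogonal code of Jafarkhani [10]. For $z=u+ev$ with $u,v\in K$,

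$$z\tau(z)=|u|^2-\bar v^{\,2}+e\,\bar u\,(v+\bar v).$$

Suppose that this equals $-1$. If $u\ne0$, then $\bar v=-v$ and $|u|^2+|v|^2=-1$, which is impossible. Hence $u=0$ and $v=\pm1$. By Lemma 2 and Remark 5, the singular nonzero codewords are exactly $\alpha_{-1}(\pm ey,y)$ with $y\ne0$, and each has rank $2$.

**Example 2.** Consider the division algebra of [3, Example 5], where $K=\mathbb Q(\zeta_7)$, $F=\mathbb Q(\sqrt{-7})$, $\sigma(\zeta_7)=\zeta_7^2$ and $\gamma=3$. Let $\tau$ be complex conjugation and $\theta=\sqrt{-7}$. An equation $\theta=z\tau(z)$ would make $\theta^3=|\det z|^2$ real, so the code is fully diverse, as shown in [3]. However,

$$\det\alpha_\theta(0,1)=-\theta^3=7\sqrt{-7}\notin F^\tau=\mathbb Q.$$

So the hypothesis $\tau(\theta)=\theta$ in statement 3) is needed even for fully diverse codes.

## IV. Conclusion

The full diversity criterion for iterated codes expresses the fact that the two block rows of a codeword cannot be proportional unless $\theta=z\tau(z)$. The statements on determinants and on the algebra structure follow from the relations $ME=E\sigma(M)$ and $MJ=J\tau(M)$. The proof of Lemma 2 never uses that $\mathcal D$ is cyclic, so it applies to any finite-dimensional division algebra of matrices that is stable under $\tau$.
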